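# A short proof of the Brix–Carlsen characterisation of one-sided conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix and Carlsen proved that a one-sided shift of finite type is determined up to conjugacy by its Cuntz–Krieger algebra, the diagonal subalgebra and a completely positive map $\tau$. It is likewise determined by its groupoid together with a shift homomorphism. Their proof passes through the AF core and Renault's reconstruction theory. We prove the full theorem from one algebraic observation: for $f$ in the diagonal, $f\circ\sigma$ is the only diagonal solution $g$ of the equation $g\,\tau(1)=\tau(f)$.

## 1. The theorem

We use the standard setting of [3, Section 2]. Let $A$ be an $N\times N$ matrix with entries in $\{0,1\}$ and with no zero rows or columns. Let $\mathbb N=\{0,1,2,\dots\}$.

**The shift.** The compact space
$$X_A=\{x\in\{1,\dots,N\}^{\mathbb N}: A(x_n,x_{n+1})=1\text{ for all }n\}$$
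carries the shift $\sigma_A(x)_n=x_{n+1}$. A *conjugacy* is a homeomorphism $h\colon X_A\to X_B$ with $h\circ\sigma_A=\sigma_B\circ h$.

**The groupoid.** Put
$$\mathcal G_A=\{(x,k-l,y): x,y\in X_A,\ k,l\in\mathbb N,\ \sigma_A^k(x)=\sigma_A^l(y)\},$$
with product $(x,m,y)(y,n,w)=(x,m+n,w)$. Its topology has a basis consisting of the sets
$$Z(U,k,l,V)=\{(x,k-l,y):x\in U,\ y\in V,\ \sigma_A^k(x)=\sigma_A^l(y)\},$$
where $U,V\subseteq X_A$ are open. We identify the unit $(x,0,x)$ with $x$, and define
$$c_A(x,n,y)=n,\qquad \epsilon_A(x,n,y)=(\sigma_A(x),n,\sigma_A(y)).$$
Groupoid isomorphisms $\Phi$ are required to be homeomorphisms, and $\Phi^{(0)}$ denotes the restriction of $\Phi$ to the units.

**The algebra.** The Cuntz–Krieger algebra $\mathcal O_A$ is the universal unital $C^*$-algebra generated by partial isometries $s_1,\dots,s_N$ such that, with $p_i=s_is_i^*$,
$$s_i^*s_j=0\quad(i\ne j),\qquad \sum_i p_i=1,\qquad s_i^*s_i=\sum_jA(i,j)\,p_j.$$
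The gauge action is given by $\gamma^A_z(s_i)=zs_i$ for $z\in\mathbb T$.

For a word $\alpha=\alpha_1\cdots\alpha_n$, put $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$. The projections $s_\alpha s_\alpha^*$ generate the commutative *diagonal* $\mathcal D_A$, which contains all $p_i$ and all $s_i^*s_i$. We identify $\mathcal D_A$ with $C(X_A)$, so that $s_\alpha s_\alpha^*$ is the indicator function of the cylinder $Z_\alpha$ of sequences beginning with $\alpha$. For $a\in\mathcal O_A$, put
$$S_A=\sum_i s_i,\qquad \tau_A(a)=S_A\,a\,S_A^*,\qquad \phi_A(a)=\sum_i s_i\,a\,s_i^*.$$

**The groupoid model.** As usual ([7], [10]), $\mathcal O_A$ is identified with the enveloping $C^*$-algebra of the convolution $*$-algebra $C_c(\mathcal G_A)$. Under this identification:

- $s_i$ is the indicator function of $\{(x,1,\sigma_A(x)):x_0=i\}$;
- $\mathcal D_A=C(X_A)$ consists of the functions supported on the units;
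- $\gamma_z^A(a)(\eta)=z^{c_A(\eta)}a(\eta)$ for $a\in C_c(\mathcal G_A)$ and $\eta\in\mathcal G_A$;
- the conditional expectation $d_A\colon\mathcal O_A\to\mathcal D_A$ is the continuous extension of the restriction map $a\mapsto a|_{X_A}$.

These identifications belong to the setting in which the theorem is stated. They are the only facts about these algebras that the proof assumes.

**Theorem** (Brix–Carlsen [3, Theorem 3.3]). *Let $A$ and $B$ be finite square $\{0,1\}$-matrices with no zero rows or columns, and let $h\colon X_A\to X_B$ be a homeomorphism. The following are equivalent.*

**(i)** *$h$ is a conjugacy.*

**(ii)** *There is a groupoid isomorphism $\Phi\colon\mathcal G_A\to\mathcal G_B$ with $c_B\circ\Phi=c_A$, $\Phi^{(0)}=h$ and $\Phi\circ\epsilon_A=\epsilon_B\circ\Phi$.*

**(iii)** *There is a groupoid isomorphism $\Phi\colon\mathcal G_A\to\mathcal G_B$ with $\Phi^{(0)}=h$ and $\Phi\circ\epsilon_A=\epsilon_B\circ\Phi$.*

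**(iv)** *There is a $*$-isomorphism $\Psi\colon\mathcal O_A\to\mathcal O_B$ with $\Psi(f)=f\circ h^{-1}$ for all $f\in\mathcal D_A$ and*
$$\Psi\circ\gamma^A_z=\gamma^B_z\circ\Psi\quad(z\in\mathbb T),\qquad \Psi\circ d_A=d_B\circ\Psi,$$
$$\Psi\circ\phi_A|_{\mathcal D_A}=\phi_B\circ\Psi|_{\mathcal D_A},\qquad \Psi\circ\tau_A=\tau_B\circ\Psi.$$

**(v)** *There is a $*$-isomorphism $\Psi\colon\mathcal O_A\to\mathcal O_B$ with $\Psi(\mathcal D_A)=\mathcal D_B$, $\Psi(f)=f\circ h^{-1}$ for all $f\in\mathcal D_A$, and $\Psi\circ\tau_A=\tau_B\circ\Psi$.*

**(vi)** *There is a $*$-isomorphism $\Theta\colon\mathcal D_A\to\mathcal D_B$ with $\Theta(f)=f\circ h^{-1}$ for all $f\in\mathcal D_A$ and $\Theta\circ\phi_A|_{\mathcal D_A}=\phi_B\circ\Theta$.*

Neither irreducibility nor Cuntz and Krieger's condition (I) is assumed.

## 2. Previous work and what is new

Cuntz and Krieger [5, Proposition 2.17] showed, under condition (I), that $(\mathcal O_A,\mathcal D_A,\gamma^A,\phi_A|_{\mathcal D_A})$ is a conjugacy invariant. Brix and Carlsen [3] introduced $\tau_A$ and $\epsilon_A$ and proved the theorem above. Its substantial implication is (v) ⇒ (vi). Their proof uses four ingredients:

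1. A convolution computation shows that $\tau_A(a)=a\circ\epsilon_A$ on $C_c(\mathcal G_A)$ and that $d_A\circ\tau_A=\phi_A$ on $\mathcal D_A$ [3, Lemma 3.1].
2. The AF core $\mathcal F_A$ is generated by $\bigcup_k\tau_A^k(\mathcal D_A)$, so $\Psi$ maps $\mathcal F_A$ onto $\mathcal F_B$.
3. The core is the $C^*$-algebra of the principal groupoid $c_A^{-1}(0)$.
4. Renault's reconstruction theory [11, Proposition 4.13] and Matui's [9, Proposition 5.7], with its proof, describe $\Psi|_{\mathcal F_A}$ by a groupoid isomorphism and a $\mathbb T$-valued cocycle. Hence this restriction intertwines the conditional expectations [3, Lemma 3.2].

Later work went in two directions. Brix and Carlsen [4, Section 4] extended the theorem to all one-sided subshifts over finite alphabets, using covers and their groupoids. Boava, de Castro, Gonçalves and van Wyk [2, Theorem 7.6] proved an algebraic version over arbitrary alphabets, using a groupoid model of their algebras.

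Matsumoto [8] and Armstrong, Brix, Carlsen and Eilers [1] obtained a different $C^*$-algebraic criterion, in which a family of weighted gauge actions replaces $\tau_A$. They use continuous orbit equivalence and groupoid reconstruction, respectively.

**What is new** is a proof that needs none of ingredients 1–4.

- For (v) ⇒ (vi), we characterise $\phi_A(f)$ by an equation that involves only $\tau_A$ and multiplication, and which $\Psi$ therefore preserves. This step uses only the defining relations and the commutativity of the diagonal. It involves no groupoid, conditional expectation, gauge action or norm.
- For (i) ⇒ (iv), we observe that the induced isomorphism sends the single element $S_A$ to $S_B$. So no formula for $\tau_A$ on the groupoid is needed in either direction.

The argument also proves (v) ⇒ (i) under weaker hypotheses and for arbitrary subshifts over finite alphabets (Section 4).

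**Credit.** The maps $\Phi$ and $\Psi$ induced by a conjugacy, and the step (vi) ⇒ (i), are as in [3]. Formula (2) below is [5, Proposition 2.5]. The identity $\phi(f)S=Sf$ is, up to normalising $S$, the covariance relation in Exel's description of $\mathcal O_A$ as a crossed product [6]. I know of no earlier proof of the theorem by the lemma below. My line-by-line comparison is with [3]; for the generalisations [2] and [4], I rely on the authors' own descriptions of their results and methods.

## 3. The proof

**Lemma.** *For $f,g\in\mathcal D_A$,*
$$g\,\tau_A(1)=\tau_A(f)\quad\Longleftrightarrow\quad g=\phi_A(f).\tag{1}$$

*Proof.* We drop the subscript $A$. Since $s_i^*s_j=0$ for $i\neq j$ and $f$ commutes with $s_i^*s_i$,
$$\phi(f)\,S=\sum_i s_i\,f\,s_i^*s_i=\sum_i s_is_i^*s_i\,f=Sf.$$
Multiplying on the right by $S^*$ gives $\phi(f)\,\tau(1)=\tau(f)$.

Conversely, suppose that $g\,\tau(1)=\tau(f)$, that is, $gSS^*=SfS^*$. Multiply on the left and on the right by $p_i$. Since $g$ commutes with $p_i$ and $p_iS=s_i$, we get $g\,p_i=s_ifs_i^*$. Summing over $i$ gives $g=\phi(f)$. ∎

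*Proof of the theorem.* We show
$$\text{(i)}\Leftrightarrow\text{(vi)},\qquad \text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(i)},\qquad \text{(i)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}\Rightarrow\text{(vi)}.$$
The implications (ii) ⇒ (iii) and (iv) ⇒ (v) are immediate.

**(i) ⇔ (vi).** The element $\phi_A(s_\alpha s_\alpha^*)=\sum_i s_{i\alpha}s_{i\alpha}^*$ is the indicator function of $\sigma_A^{-1}(Z_\alpha)$. Indicator functions of cylinders span a dense subspace of $C(X_A)$, so
$$\phi_A(f)=f\circ\sigma_A\in\mathcal D_A\qquad(f\in\mathcal D_A).\tag{2}$$
The map $\Theta(f)=f\circ h^{-1}$ is always a $*$-isomorphism $\mathcal D_A\to\mathcal D_B$. By (2), condition (vi) therefore says that
$$f\circ\sigma_A\circ h^{-1}=f\circ h^{-1}\circ\sigma_B\qquad\text{for all }f\in C(X_A).$$
Continuous functions separate points, so this is equivalent to (i).

**(v) ⇒ (vi).** Let $f\in\mathcal D_A$. By the lemma, $\phi_A(f)\,\tau_A(1)=\tau_A(f)$. Applying $\Psi$ gives
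$$\Psi(\phi_A(f))\;\tau_B(1)=\tau_B(\Psi(f)).$$
Both $\Psi(\phi_A(f))$ and $\Psi(f)$ lie in $\mathcal D_B$, so the lemma for $B$ gives $\Psi(\phi_A(f))=\phi_B(\Psi(f))$. Take $\Theta=\Psi|_{\mathcal D_A}$.

**(iii) ⇒ (i).** Evaluating $\Phi\circ\epsilon_A=\epsilon_B\circ\Phi$ at the unit $(x,0,x)$ gives $h(\sigma_A(x))=\sigma_B(h(x))$.

**(i) ⇒ (ii).** Put $\Phi(x,n,y)=(h(x),n,h(y))$. Since $h$ is a conjugacy,
$$\sigma_A^k(x)=\sigma_A^l(y)\iff\sigma_B^k(h(x))=\sigma_B^l(h(y)).$$
Hence $\Phi$ is an algebraic isomorphism $\mathcal G_A\to\mathcal G_B$ that maps $Z(U,k,l,V)$ onto $Z(h(U),k,l,h(V))$. It is therefore a homeomorphism. The three identities in (ii) follow at once from the formula for $\Phi$ and from $h\circ\sigma_A=\sigma_B\circ h$.

**(i) ⇒ (iv).** Take the same $\Phi$. As it is an isomorphism of topological groupoids, $\Psi(a)=a\circ\Phi^{-1}$ defines a $*$-isomorphism $C_c(\mathcal G_A)\to C_c(\mathcal G_B)$. This extends to a $*$-isomorphism $\Psi\colon\mathcal O_A\to\mathcal O_B$ of the enveloping $C^*$-algebras.

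Since $\Phi^{(0)}=h$, we have $\Psi(f)=f\circ h^{-1}$ on $\mathcal D_A$. By (i) ⇒ (vi), $\Psi$ then intertwines $\phi_A$ and $\phi_B$ on the diagonals. Since $\Phi$ maps units onto units and $c_B\circ\Phi=c_A$, the identities $\Psi\circ d_A=d_B\circ\Psi$ and $\Psi\circ\gamma_z^A=\gamma_z^B\circ\Psi$ hold on $C_c(\mathcal G_A)$. They hold on $\mathcal O_A$ by continuity.

Finally, $S_A$ is the indicator function of the graph of the shift, $\{(x,1,\sigma_A(x)):x\in X_A\}$, and $\Phi$ maps this set onto $\{(y,1,\sigma_B(y)):y\in X_B\}$. Thus $\Psi(S_A)=S_B$, and for every $a\in\mathcal O_A$,
$$\Psi(\tau_A(a))=S_B\,\Psi(a)\,S_B^*=\tau_B(\Psi(a)).$$
This completes the proof. ∎

The version of the theorem that does not name $h$ follows as in [3].

**Corollary.** *The following are equivalent.*

- *The shifts $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are conjugate.*
- *Some groupoid isomorphism $\mathcal G_A\to\mathcal G_B$ intertwines $\epsilon_A$ and $\epsilon_B$.*
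- *Some $*$-isomorphism $\mathcal O_A\to\mathcal O_B$ maps $\mathcal D_A$ onto $\mathcal D_B$ and intertwines $\tau_A$ and $\tau_B$.*

*Proof.* A groupoid isomorphism restricts to a homeomorphism $h$ of the unit spaces. By Gelfand duality, a $*$-isomorphism $\mathcal D_A\to\mathcal D_B$ has the form $f\mapsto f\circ h^{-1}$ for a homeomorphism $h$. Now apply the theorem. ∎

## 4. Two by-products

Neither remark is needed for the theorem.

**Non-invertible maps.** Let $\pi\colon X_B\to X_A$ be any continuous map. Let $\Psi\colon\mathcal O_A\to\mathcal O_B$ be any multiplicative map such that
$$\Psi(f)=f\circ\pi\quad\text{and}\quad\Psi(\tau_A(f))=\tau_B(\Psi(f))\qquad\text{for all }f\in\mathcal D_A.$$
Then $\sigma_A\circ\pi=\pi\circ\sigma_B$. Indeed, $\Psi(1)=1$ and $\Psi(\mathcal D_A)\subseteq\mathcal D_B$, so the proof of (v) ⇒ (vi) applies unchanged. By (2), its conclusion reads $f\circ\sigma_A\circ\pi=f\circ\pi\circ\sigma_B$ for all $f$. Thus $\Psi$ need be neither injective nor surjective, and it need only intertwine $\tau_A$ and $\tau_B$ on the diagonal.

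**Arbitrary subshifts.** Let $X$ be a one-sided subshift over a finite alphabet, and let $\mathcal O_X$ be its $C^*$-algebra as in [4, Section 1.2]. It is generated by partial isometries $s_i$ whose range projections are orthogonal and sum to $1$. It contains $C(X)$, with $s_\alpha s_\alpha^*$ equal to the indicator function of $Z_\alpha$, and each $s_i^*s_i$ commutes with $C(X)$.

Define $\tau_X$ and $\phi_X$ by the formulas of Section 1. The proofs of (1) and (2), for $f,g\in C(X)$, use only the properties just listed. Hence, if $h\colon X\to Y$ is a homeomorphism of subshifts and $f\mapsto f\circ h^{-1}$ extends to a $*$-isomorphism $\mathcal O_X\to\mathcal O_Y$ intertwining $\tau_X$ and $\tau_Y$, then $h$ is a conjugacy. This proves the analogue of (v) ⇒ (i) in the setting of [4] without covers or groupoids.

## References

[1] B. Armstrong, K. A. Brix, T. M. Carlsen and S. Eilers, *Conjugacy of local homeomorphisms via groupoids and C\*-algebras*, arXiv:2105.00479.

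[2] G. Boava, G. G. de Castro, D. Gonçalves and D. W. van Wyk, *Algebras of one-sided subshifts over arbitrary alphabets*, Rev. Mat. Iberoam. (2024), doi:10.4171/RMI/1457; arXiv:2211.02148.

[3] K. A. Brix and T. M. Carlsen, *Cuntz–Krieger algebras and one-sided conjugacy of shifts of finite type and their groupoids*, J. Aust. Math. Soc. 109 (2020), 289–298; arXiv:1712.00179.

[4] K. A. Brix and T. M. Carlsen, *C\*-algebras, groupoids and covers of shift spaces*, Trans. Amer. Math. Soc. Ser. B 7 (2020), 134–185; arXiv:1910.01938.

[5] J. Cuntz and W. Krieger, *A class of C\*-algebras and topological Markov chains*, Invent. Math. 56 (1980), 251–268.

[6] R. Exel, *A new look at the crossed-product of a C\*-algebra by an endomorphism*, Ergodic Theory Dynam. Systems 23 (2003), 1733–1750; arXiv:math/0012084.

[7] A. Kumjian, D. Pask, I. Raeburn and J. Renault, *Graphs, groupoids, and Cuntz–Krieger algebras*, J. Funct. Anal. 144 (1997), 505–541.

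[8] K. Matsumoto, *On one-sided topological conjugacy of topological Markov shifts and gauge actions on Cuntz–Krieger algebras*, arXiv:2007.01974.

[9] H. Matui, *Homology and topological full groups of étale groupoids on totally disconnected spaces*, Proc. Lond. Math. Soc. 104 (2012), 27–56.

[10] J. Renault, *A groupoid approach to C\*-algebras*, Lecture Notes in Mathematics 793, Springer, 1980.

[11] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.
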